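\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\define}[1]{\textbf{#1}}

\title{The Integrality Gap of the Graph Edit Distance}
\author{Claude}
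\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance between two graphs of the same order is a minimum over bijections of their vertex sets. Relaxing bijections to couplings gives the fractional edit distance of graph limit theory, which is a Gromov-Wasserstein distance. Goldreich, Krivelevich, Newman and Rozenberg asked how much this relaxation can decrease the distance. The optimal factor was known to lie between $4/3$ and $2$. We prove that it equals $2$, and that it is approached already by doubling every vertex. Following the $Z$-Gromov-Wasserstein framework, we let kernels take values in a metric space of our choice, construct extremal pairs over a convenient target, and then convert them to simple graphs. As a consequence, we obtain the sharp constant $2^{1/p}$ comparing the Gromov-Monge and Gromov-Wasserstein $p$-distances of $n$-point metric spaces, for $1\le p\le2$. We also show that the optimal exponent in the corresponding comparison for the local edit distance is $2/3$; it was known to lie between $1/2$ and $2/3$.
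\end{abstract}

\tableofcontents

\section{Introduction}

To compare two graphs whose vertices carry no labels, one first has to decide which vertex corresponds to which. If $G$ and $H$ both have $n$ vertices, with adjacency matrices $A$ and $B$, the most direct approach is to try every bijection and count the disagreements. This leads to the \emph{edit distance}
\begin{equation}\label{eq:hat}
\hat\delta(G,H)=\frac1{n^2}\min_{\sigma}\sum_{i,i'}\big|A(i,i')-B(\sigma i,\sigma i')\big|,
\end{equation}
which underlies property testing and the stability method of extremal graph theory. One can also allow a vertex to be divided among several partners. This replaces $\sigma$ by a doubly stochastic matrix $Q$ and gives the \emph{fractional edit distance}
\begin{equation}\label{eq:frac}
\delta(G,H)=\frac1{n^2}\min_{Q}\sum_{i,j,i',j'}\big|A(i,i')-B(j,j')\big|\,Q_{ij}Q_{i'j'}.
\end{equation}
It is the second quantity that extends to graph limits \cite{Lovasz,Pikhurko}. It is also the limit of $\hat\delta(G[k],H[k])$ as $k\to\infty$, where the \emph{blow-up} $G[k]$ replaces each vertex by $k$ nonadjacent copies.

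Clearly $\delta\le\hat\delta$. Since the objective in \eqref{eq:frac} is quadratic in $Q$, the inequality can be strict. Goldreich, Krivelevich, Newman and Rozenberg \cite[Section 6]{GKNR} asked how much blowing up two graphs can decrease their distance. Pikhurko \cite{Pikhurko} proved that $\hat\delta\le3\delta$. Recently, Breitung, Gervens and Grohe \cite{BGG} showed that the optimal constant, called the \emph{integrality gap}, lies between $4/3$ and $2$. The main goal of this paper is to determine it.

Our starting point is the framework of Bauer, M\'emoli, Needham and Nishino \cite{BMNN}. They replace real-valued kernels by kernels with values in an arbitrary metric space $Z$, and observe that additional data, such as features attached to the vertices, can be absorbed into the choice of $Z$. In their language, \eqref{eq:frac} is a $Z$-Gromov-Wasserstein distance with $Z=\{0,1\}$, up to normalization. We use the freedom to change $Z$ as a tool for a problem about graphs. The upper bound becomes a variance inequality when $Z$ is a Hilbert space. The extremal examples are built over $Z=\{0,1\}\times\R$, where the second coordinate charges a bijection for the distance by which it moves each vertex. We remove this coordinate only at the end.

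\subsection{Main Contributions and Outline}

Our results are as follows; Table~\ref{tab} compares them with what was known.
\begin{itemize}
\item Theorem~\ref{thm:main} shows that the integrality gap of the edit distance of simple graphs is exactly $2$. For graphs on $n$ vertices it is at least $2-O(1/\sqrt{\log n})$. By Corollary~\ref{cor:blowup}, passing to the $2$-fold blow-ups can already divide the edit distance by $2-\varepsilon$.
\item Corollary~\ref{cor:targets} gives the sharp constant $2^{1/p}$ for every nontrivial target $Z$ such that $d_Z^p$ is of negative type. It also gives this constant for the standard Gromov-Wasserstein distance between $n$-point metric spaces when $1\le p\le2$.
\item Theorem~\ref{thm:local} concerns the \emph{local} edit distance, which counts the disagreements at the worst vertex. If its fractional version equals $t$, then the bijective version is $O((t\log(1/t))^{2/3})$ as $t\to0$. The exponent $2/3$ is optimal.
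\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Quantity & Previous range \cite{BGG} & This paper\\
\midrule
Optimal constant, edit distance & $[4/3,\,2]$ & $2$\\
Optimal exponent, local edit distance & $[1/2,\,2/3]$ & $2/3$\\
\bottomrule
\end{tabular}
\caption{Bijective versus fractional distances of simple graphs. The new parts are the lower bound in the first row and the rounding theorem in the second.}
\label{tab}
\end{table}

After a discussion of related work, Section~\ref{sec:defs} introduces the distances and the targets that we use. Section~\ref{sec:edit} treats the edit distance and Section~\ref{sec:local} its local version. Section~\ref{sec:discussion} collects open questions. Two technical lemmas are proved in Appendix~\ref{sec:appendix}.

\subsection{Related Work}

The first example with $\delta<\hat\delta$ is due to Matsliah \cite[Appendix B]{GKNR}, and it gives the lower bound $6/5$. The upper bound $3$ is \cite[Lemma 14]{Pikhurko}. The analogous comparison for the cut distance goes back to \cite{BCLSV}; we do not study it here.

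The work closest to ours is \cite{BGG}. The bound $\hat\delta\le2\delta$ is theirs, and we include a short proof only because we need it for other targets. We also borrow two devices from their $4/3$ example. One is a coupling that splits each vertex evenly between two consecutive positions on a cycle. The other is the use of auxiliary \emph{marker} vertices, held in place by their degrees, to encode positions. In their example, the cost of the markers is comparable to the rest of the cost, and both distances pay it. What is new here is an edge pattern whose cost is bounded below by a parity argument, together with its repetition over many scales, which makes the cost of the markers negligible.

The local edit distance comes from \cite{GG}. For it, \cite{BGG} prove the upper bound $15\sqrt{t\ln(4/t)}$ by dependent rounding, followed by cutting long paths into short cycles. They also give the examples which show that our exponent is optimal. Our rounding uses random moves along cycles \cite{AFK,GKPS}, analyzed by a concave potential in the spirit of \cite{HO}, and it also cuts long paths. The gain comes from rounding only up to a small threshold, so that the shortcuts carry little mass.

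Gromov-Wasserstein distances were developed in \cite{Memoli}, and their restriction to maps, the Gromov-Monge distance, is studied in \cite{MN}. Vertex features were incorporated in \cite{Vayer}. Kernels with values in a metric space were compared through permutations in \cite{JO} and through couplings in \cite{BMNN}. The latter paper describes both formulations but does not consider the gap between them.

\section{Bijections and Couplings of \texorpdfstring{$Z$}{Z}-Networks}\label{sec:defs}

\subsection{Background}

We write $[n]=\{0,\dots,n-1\}$, and intervals of indices always consist of integers. Graphs are finite and simple unless stated otherwise. The set of doubly stochastic $n\times n$ matrices is denoted $\DS_n$. We identify a permutation $\sigma$ with the matrix whose $(i,\sigma i)$ entries equal $1$. By the Birkhoff--von Neumann theorem, every $Q\in\DS_n$ is the expectation of a random permutation, which necessarily lies in the support of $Q$.

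The first distance below is that of \cite{BMNN}, specialized to uniform measures on $n$ points.

\begin{definition}[$Z$-Networks and Their Distances]
Let $(Z,d_Z)$ be a metric space and let $1\le p<\infty$. An \define{$n$-point $Z$-network} $X$ is a kernel $\omega_X:[n]\times[n]\to Z$. For two such networks $X,Y$, the \define{cost} of $Q\in\DS_n$ is
\[
c(Q)=\sum_{i,j,i',j'}d_Z\big(\omega_X(i,i'),\omega_Y(j,j')\big)^p\,Q_{ij}Q_{i'j'}.
\]
The \define{$Z$-Gromov-Wasserstein} and \define{$Z$-Gromov-Monge distances} are
\[
\GW_p^Z(X,Y)=\frac12\Big(\frac1{n^2}\min_{Q\in\DS_n}c(Q)\Big)^{1/p},
\qquad
\GM_p^Z(X,Y)=\frac12\Big(\frac1{n^2}\min_{\sigma}c(\sigma)\Big)^{1/p}.
\]
\end{definition}

We say that $d_Z^p$ is of \define{negative type} if there is a map $\Phi$ from $Z$ to a real Hilbert space with $\|\Phi z-\Phi z'\|^2=d_Z(z,z')^p$ for all $z,z'$. This holds for $Z=\{0,1\}$. By Schoenberg's theorem \cite{Schoenberg}, it also holds for $Z=\R$ and $Z=L^p$ when $1\le p\le2$.

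\subsection{Examples of Targets}

\begin{example}[Graphs]
For $Z=\{0,1\}$ and $p=1$, we have $\delta=2\,\GW_1^Z$ and $\hat\delta=2\,\GM_1^Z$. In this case we write $\mis(Q)=c(Q)/2$. Thus $\mis(\sigma)$ is the number of \define{mismatched pairs}, that is, unordered pairs $\{i,i'\}$ with $A(i,i')\ne B(\sigma i,\sigma i')$. Since $|a-b|=a+b-2ab$ for $a,b\in\{0,1\}$,
\begin{equation}\label{eq:mis}
\mis(Q)=|E(G)|+|E(H)|-2\sum_{\{i,i'\}\in E(G)}\ \sum_{j,j'}B(j,j')\,Q_{ij}Q_{i'j'}.
\end{equation}
\end{example}

\begin{example}[Graphs with Positions]\label{ex:positions}
Let $Z=\{0,1\}\times\R$ with the $\ell^1$ metric, and let $p=1$ and $\lambda>0$. To a graph on $[N]$ with adjacency matrix $A$, associate the kernel $\omega(i,i')=(A(i,i'),\,2\lambda i/N)$. This is the way in which \cite{BMNN} encode vertex features. For two such networks,
\[
\tfrac12c(Q)=\mis(Q)+\lambda\,\disp(Q),\qquad\text{where}\quad\disp(Q)=\sum_{i,j}Q_{ij}\,|i-j|.
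\]
\end{example}

\begin{remark}
If loops are allowed, a gap of $2$ is easy to obtain. Compare a single edge with two vertices that each carry a loop. Both bijections have cost $4$, while the uniform coupling has cost $2$. This example uses the fact that a bijection treats the two arguments of a diagonal entry in the same way. For simple graphs, the same correlation has to be forced between \emph{distinct} vertices.
\end{remark}

\section{The Integrality Gap of the Edit Distance}\label{sec:edit}

Let $\gamma_n$ be the largest value of $\hat\delta(G,H)/\delta(G,H)$ over all pairs of simple graphs on $n$ vertices with $\delta(G,H)>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
\[
2-\frac{C}{\sqrt{\log n}}\le\gamma_n\le2.
\]
In particular, the smallest $\gamma$ such that $\hat\delta(G,H)\le\gamma\,\delta(G,H)$ for all simple graphs $G,H$ of the same order is $\gamma=2$.
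\end{theorem}

The proof occupies Sections~\ref{sec:upper}--\ref{sec:simple}.

\subsection{The Upper Bound}\label{sec:upper}

For graphs, the following bound is proved in \cite[Section 3.1]{BGG}.

\begin{proposition}\label{prop:upper}
If $d_Z^p$ is of negative type, then $\GM_p^Z(X,Y)\le2^{1/p}\,\GW_p^Z(X,Y)$ for all $n$-point $Z$-networks $X,Y$.
\end{proposition}

\begin{proof}
Regard $A=\Phi\circ\omega_X$ and $B=\Phi\circ\omega_Y$ as matrices with entries in a Hilbert space, with the Frobenius inner product. For every $Q\in\DS_n$,
\[
c(Q)=\|A\|^2+\|B\|^2-2\langle Q^{\top}A,\,BQ^{\top}\rangle.
\]
Let $P$ be a random permutation matrix with $\E P=Q$, and put $U=P^{\top}A$ and $V=BP^{\top}$. Then $\|U\|=\|A\|$ and $\|V\|=\|B\|$. Writing $\Var\,U=\E\|U-\E U\|^2$, we obtain
\[
c(Q)=\|\E U-\E V\|^2+\Var\,U+\Var\,V,
\qquad
\E\,c(P)=\|\E U-\E V\|^2+\Var(U-V).
\]
Since $\Var(U-V)\le2\Var\,U+2\Var\,V$, some permutation has cost at most $2c(Q)$.
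\end{proof}

\subsection{Extremal Graphs with Positions}

We first prove the lower bound over the target of Example~\ref{ex:positions}.

The idea is as follows. Suppose that adjacency of $x$ and $x'$ depends only on $x+x'$, and that the pattern in $H$ is the pattern in $G$ shifted by one. Aligning the two would require moving every vertex by half a step. A coupling can imitate this by moving each vertex by $0$ or $1$ with equal probability. A bijection with short steps cannot, because it carries a constant \emph{integer} number of vertices past each point. It can escape this constraint by making long jumps. But a jump of length $u$ only disturbs patterns at scales up to about $u$, and the sum of these scales is $O(u)$. Hence a single charge for displacement protects arbitrarily many scales at once.

\subsubsection{The Construction}

Fix an integer $K\ge8$, and set
\[
J=K^2,\qquad r_j=4^j,\qquad \ell_j=Kr_j\quad(1\le j\le J),\qquad N=4\ell_J.
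\]
For each $j$, partition $[N]$ into consecutive intervals of length $4\ell_j$, called the \define{windows of scale $j$}. When a window $a+[0,4\ell_j)$ is fixed, we write $r=r_j$ and $\ell=\ell_j$, and we refer to the vertex $a+x$ by its local coordinate $x$.

We define graphs $G_0$ and $H_0$ on $[N]$. Each window, at each scale, contributes the following edges $\{x,x'\}$, and there are no others:
\begin{equation}\label{eq:rule}
\begin{aligned}
G_0:&\quad 0\le x<\ell\quad\text{and}\quad 3\ell\le x+x'<3\ell+5r,\\
H_0:&\quad 0\le x<\ell\quad\text{and}\quad 3\ell+1\le x+x'<3\ell+1+5r.
\end{aligned}
\end{equation}
Each of these edges lies in its window and satisfies $\ell<x'-x<4\ell$. The intervals $(\ell_j,4\ell_j)$ are disjoint. So the length $x'-x$ of an edge determines its scale, and its smaller endpoint then determines its window. This has the following consequence.
\begin{quote}
$(*)$ Fix a window. If $0\le x<\ell$ and $\ell<x'-x<4\ell$, then the adjacency of $x$ and $x'$ in $G_0$ and in $H_0$ is given by the rule \eqref{eq:rule} for that window.
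\end{quote}
Each window contributes exactly $5r\ell$ edges to each graph.

Let $Q_0\in\DS_N$ be the average of the identity and the cyclic shift $i\mapsto i+1 \pmod N$.

\begin{proposition}\label{prop:positions}
For the graphs $G_0,H_0$ and for $\lambda=6K$, we have
\begin{align}
\mis(Q_0)+\lambda\,\disp(Q_0)&\le\frac{JN}{4}\Big(1+\frac{34}{K}\Big),\label{eq:fracbound}\\
\mis(\sigma)+\lambda\,\disp(\sigma)&\ge\frac{JN}{2}\Big(1-\frac{6}{K}\Big)\qquad\text{for every permutation }\sigma.\label{eq:intbound}
\end{align}
\end{proposition}

\subsubsection{Calm Windows}

Given a permutation $\sigma$ of $[N]$, call a window $W$ of scale $j$ \define{calm} if
\[
|\sigma i-i|\le r_j\quad\text{and}\quad|\sigma^{-1}i-i|\le r_j\qquad\text{for all }i\in W.
\]
The next lemma is where integrality enters.

\begin{lemma}\label{lem:calm}
If $W$ is calm, then there are at least $2(\ell-6r)$ mismatched pairs $\{i,i'\}$ with $i\in W$ and $\ell<i'-i<4\ell$.
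\end{lemma}

\begin{proof}
We use local coordinates, so that $W=[0,4\ell)$. Recall that $\ell\ge8r$.

\smallskip
\noindent\emph{Step 1 (The Flux Is a Constant Integer).} For an integer $y$, put
\[
f(y)=\#\{x\in W:\sigma x\ge y\}-\#\{x\in W:x\ge y\}.
\]
If $r\le y<4\ell-r$, then both $y$ and $\sigma^{-1}y$ lie in $W$. Both counts therefore drop by one when $y$ is replaced by $y+1$. Hence $f$ takes a constant integer value $F$ on $[r,4\ell-r]$. Moreover,
\[
f(y)=\#\{x\in W:x<y\le\sigma x\}-\#\{x\in W:\sigma x<y\le x\},
\]
and each of these two sets has at most $r$ elements. So $|F|\le r$. Define
\[
\tau x=x+1-F.
\]

\smallskip
\noindent\emph{Step 2 (Mismatches in One Row).} Fix $x\in[2r,\ell-2r)$, so that $\sigma x\in[0,\ell)$. We claim that at least $2|\sigma x-\tau x|$ pairs $\{x,x'\}$ with $\ell<x'-x<4\ell$ are mismatched.

Put $t=3\ell-x$ and $t'=3\ell+1-\sigma x$. Then $1-r\le t'-t\le1+r$. For $h\in\{0,5r\}$, define a function on $W$ by
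\[
b_h(x')=\one[x'\ge t+h]-\one[\sigma x'\ge t'+h].
\]
Since $|\sigma x'-x'|\le r$, this function vanishes outside $[t+h-2r,\,t+h+2r]$. In particular, $b_0$ and $b_{5r}$ have disjoint supports. Both $t+h$ and $t'+h$ lie in $[r,4\ell-r]$, so Step 1 gives
\[
\sum_{x'\in W}b_h(x')=(t'-t)-f(t'+h)=1+x-\sigma x-F=\tau x-\sigma x.
\]
Each $b_h$ takes values in $\{0,\pm1\}$. Consequently, the function
\[
b_0(x')-b_{5r}(x')=\one[t\le x'<t+5r]-\one[t'\le\sigma x'<t'+5r]
\]
is nonzero at $2|\sigma x-\tau x|$ or more points $x'\in W$.

Any such point lies in $[t-2r,t+7r]$. As $2r\le x<\ell-2r$, it follows that
\[
\ell+2r<x'-x\le3\ell+3r,\qquad\text{and hence}\qquad \ell<\sigma x'-\sigma x\le3\ell+5r.
\]
So $(*)$ applies to both $(x,x')$ and $(\sigma x,\sigma x')$. It shows that $b_0(x')-b_{5r}(x')$ is the adjacency of $x,x'$ in $G_0$ minus the adjacency of $\sigma x,\sigma x'$ in $H_0$. This proves the claim.

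\smallskip
\noindent\emph{Step 3 (Summing over the Rows).} Let $y\in[3r+1,\ell-3r]$. Then
\[
\#\{x\in W:\tau x\ge y\}=\#\{x\in W:x\ge y\}+1-F,
\]
and therefore
\[
\sum_{x\in W}\big(\one[\sigma x\ge y]-\one[\tau x\ge y]\big)=2F-1.
\]
Since $F$ is an integer, this sum is not zero. So some $x\in W$ satisfies
\begin{equation}\label{eq:between}
\min(\sigma x,\tau x)<y\le\max(\sigma x,\tau x).
\end{equation}
Both $\sigma x$ and $\tau x$ lie in $[x-r,x+r+1]$. Thus $y-r-1\le x\le y+r-1$, which gives $x\in[2r,\ell-2r)$.

There are $\ell-6r$ choices of $y$, and a given $x$ satisfies \eqref{eq:between} for exactly $|\sigma x-\tau x|$ integers $y$. Hence
\[
\sum_{2r\le x<\ell-2r}|\sigma x-\tau x|\ge\ell-6r.
\]
Together with Step 2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positions}]
We begin with \eqref{eq:fracbound}. Send an edge $\{i,i'\}$ of $G_0$ to the pair $\{i+\varepsilon,i'+\varepsilon'\}$, where $\varepsilon,\varepsilon'$ are independent and uniform in $\{0,1\}$. Call the edge \emph{lost} if its image is not an edge of $H_0$. The two graphs have the same number of edges, so by \eqref{eq:mis}, $\mis(Q_0)$ is twice the expected number of lost edges.

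Consider the edges $\{x,x'\}$ of one window. They have $x'+1<4\ell$, so their images stay in the window. If $x\le\ell-2$, then by \eqref{eq:rule} the edge can be lost in only two ways:
\[
x+x'=3\ell\ \text{ and }\ \varepsilon=\varepsilon'=0,
\qquad\text{or}\qquad
x+x'=3\ell+5r-1\ \text{ and }\ \varepsilon=\varepsilon'=1.
\]
Each such $x$ thus loses at most $1/2$ of an edge in expectation. The vertex $x=\ell-1$ loses at most $5r$ edges. The window therefore contributes at most $\ell+10r$ to $\mis(Q_0)$. There are $N/(4\ell_j)$ windows of scale $j$, so
\[
\mis(Q_0)\le\frac{JN}{4}\Big(1+\frac{10}{K}\Big).
\]
Also $\disp(Q_0)=N-1$, and $\lambda N=6KN=\frac{JN}{4}\cdot\frac{24}{K}$ because $J=K^2$. This proves \eqref{eq:fracbound}.

Now let $\sigma$ be a permutation, and let $\beta_j$ be the number of windows of scale $j$ that are not calm. Each of them contains $i$ or $\sigma i$ for some $i$ with $|\sigma i-i|>r_j$. Hence $\beta_j\le2\,\#\{i:|\sigma i-i|>r_j\}$. Since the $r_j$ form a geometric sequence with ratio $4$,
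\[
\sum_{j=1}^J2\ell_j\beta_j\le4K\sum_{i}\ \sum_{j:\,r_j<|\sigma i-i|}r_j\le4K\cdot\frac43\,\disp(\sigma)\le\lambda\,\disp(\sigma).
\]
The pairs supplied by Lemma~\ref{lem:calm} are different for different windows, because the length of a pair determines the scale and its smaller element determines the window. Thus
\[
\mis(\sigma)\ge\sum_{j=1}^J\Big(\frac{N}{4\ell_j}-\beta_j\Big)\,2(\ell_j-6r_j)\ge\frac{JN}{2}\Big(1-\frac6K\Big)-\lambda\,\disp(\sigma),
\]
which is \eqref{eq:intbound}.
\end{proof}

\subsection{From Graphs with Positions to Simple Graphs}\label{sec:simple}

The second coordinate of the target can be replaced by additional vertices, because $|i-j|=\sum_y|\one[i\ge y]-\one[j\ge y]|$. The following lemma is a version of the marker construction of \cite{BGG}. It is proved in Appendix~\ref{app:markers}.

\begin{lemma}\label{lem:markers}
Let $G_0,H_0$ be any graphs on $[N]$, where $N\ge2$. Let $\lambda$ and $n$ be integers with $1\le\lambda\le N$ and $n\ge50N^6$. Then there are graphs $G,H$ on $[n]$ with the following properties, where subscripts indicate which graphs are being compared.
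\begin{enumerate}
\item If $Q\in\DS_N$, and $\bar Q\in\DS_n$ is its extension by the identity, then
\[
\mis_{G,H}(\bar Q)=\mis_{G_0,H_0}(Q)+\lambda\,\disp(Q).
\]
\item As $\varphi$ and $\sigma$ range over the permutations of $[n]$ and $[N]$, respectively,
\[
\min_\varphi\mis_{G,H}(\varphi)=\min_\sigma\big(\mis_{G_0,H_0}(\sigma)+\lambda\,\disp(\sigma)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper} with $Z=\{0,1\}$. For the lower bound, apply Lemma~\ref{lem:markers} to the graphs of Proposition~\ref{prop:positions}, with $\lambda=6K\le N$. For every $n\ge50N^6$, we obtain simple graphs $G,H$ on $n$ vertices such that
\begin{equation}\label{eq:ratio}
\frac{\min_\varphi\mis_{G,H}(\varphi)}{\mis_{G,H}(\bar Q_0)}\ge\frac{2(K-6)}{K+34}=2-\frac{80}{K+34}.
\end{equation}
Here $\hat\delta(G,H)>0$, and so $\delta(G,H)>0$ by the upper bound. Therefore $\gamma_n\ge2-80/(K+34)$.

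Finally, $N=K4^{K^2+1}$, so $\log(50N^6)=O(K^2)$. Given a large $n$, the largest $K$ with $50N^6\le n$ is thus at least a constant multiple of $\sqrt{\log n}$.
\end{proof}

\subsection{Consequences}

Our coupling is half-integral, so the question of \cite{GKNR} has the same answer for the smallest nontrivial blow-up.

\begin{corollary}\label{cor:blowup}
For every $\varepsilon>0$ there are nonisomorphic simple graphs $G,H$ of the same order with
\[
\hat\delta(G[2],H[2])\le\big(\tfrac12+\varepsilon\big)\,\hat\delta(G,H).
\]
\end{corollary}

\begin{proof}
Take $G,H$ as in \eqref{eq:ratio}, with $K$ large. Write $\bar Q_0=(\varphi_0+\varphi_1)/2$, where $\varphi_0,\varphi_1$ are permutations. The map $(i,b)\mapsto(\varphi_b i,b)$ is a bijection of $[n]\times\{0,1\}$. As an alignment of $G[2]$ with $H[2]$, it has cost $4c(\bar Q_0)$. Dividing by $(2n)^2$ and using \eqref{eq:ratio} gives the claim.
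\end{proof}

The examples also transfer to other targets.

\begin{corollary}\label{cor:targets}
The constant $2^{1/p}$ in the inequality $\GM_p^Z\le2^{1/p}\,\GW_p^Z$ is valid and optimal in each of the following settings.
\begin{enumerate}
\item The space $Z$ has at least two points, $d_Z^p$ is of negative type, and the kernels are symmetric and take one prescribed value on the diagonal.
\item $Z=\R$, $1\le p\le2$, and the kernels are the distance functions of finite metric spaces of the same cardinality.
\end{enumerate}
\end{corollary}

\begin{proof}
Validity follows from Proposition~\ref{prop:upper}. For optimality in the first setting, take $G,H$ as in \eqref{eq:ratio}. Replace $0$ by the prescribed value $z_0$, and replace $1$ by some $z_1\ne z_0$. This multiplies all costs by $d_Z(z_0,z_1)^p$.

In the second setting, turn $G$ and $H$ into metric spaces by placing distinct vertices at distance $1$ if they are adjacent, and at distance $2$ otherwise. The cost of a permutation does not change. In the cost of $\bar Q_0$, a term can change only if exactly one of the equalities $i=i'$ and $j=j'$ holds. These terms have total weight $N$, and each integrand is at most $2^p\le4$. By Proposition~\ref{prop:positions} and Lemma~\ref{lem:markers},
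\[
\Big(\frac{\GM_p^{\R}}{\GW_p^{\R}}\Big)^p\ge\frac{JN(1-6/K)}{\tfrac12JN(1+34/K)+4N},
\]
and the right-hand side tends to $2$ as $K\to\infty$.
\end{proof}

\section{The Local Edit Distance}\label{sec:local}

We now replace the total number of disagreements by the number at the worst vertex. The following definition is taken from \cite{BGG}.

\begin{definition}[Local Edit Distance]
For graphs $G,H$ on $[n]$ with adjacency matrices $A,B$, and for $Q\in\DS_n$, put
\[
\mathcal L_Q(v,w)=\sum_{v',w'}\big|A(v,v')-B(w,w')\big|\,Q_{v'w'},
\qquad
\loc(Q)=\max_{Q_{vw}>0}\mathcal L_Q(v,w).
\]
The \define{local edit distance} is $\hat\delta_{\loc}(G,H)=\frac1n\min_\sigma\loc(\sigma)$. Its fractional version is $\delta_{\loc}(G,H)=\frac1n\min_Q\loc(Q)$.
\end{definition}

The second minimum exists because $\loc$ is lower semicontinuous. No linear comparison holds for these distances. Indeed, it is shown in \cite[Section 3.2]{BGG} that for every even $r\ge2$ there are graphs on $n=\Theta(r^3)$ vertices with
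\begin{equation}\label{eq:BGGlocal}
\hat\delta_{\loc}=r/n\qquad\text{and}\qquad\delta_{\loc}=1/n.
\end{equation}
We show that these examples are extremal up to a logarithmic factor.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ with the following property. If $G,H$ have the same order and $t=\delta_{\loc}(G,H)$, then
\[
\hat\delta_{\loc}(G,H)\le C\big(t\ln(e^2/t)\big)^{2/3},
\]
where the right-hand side is $0$ for $t=0$. No bound of the form $\hat\delta_{\loc}\le C't^{\alpha}$ holds with $\alpha>2/3$.
\end{theorem}

The proof regards the rows of $B$ as vertex features with values in $Z=\ell_1^n$. Replacing a vertex by one with a nearby feature costs little, and this reduces the problem to rounding with respect to \emph{linear} costs. The \define{support graph} of $Q\in\DS_n$ is the bipartite graph on two copies of $[n]$ whose edges are the pairs $(v,w)$ with $Q_{vw}>0$. We need the following lemma, which is proved in Appendix~\ref{app:rounding}.

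\begin{lemma}\label{lem:rounding}
Let $Q\in\DS_n$. For each $v\in[n]$, let $c_v$ be an $n\times n$ matrix with entries in $[0,1]$ and $\langle c_v,Q\rangle\le s$. Let $k\ge1$ be an integer and let $0<\theta\le1/2$. Then there is a permutation $\sigma$ such that, for every $v$:
\begin{enumerate}
\item $v$ and $\sigma v$ are joined by a path with at most $k$ edges in the support graph of $Q$;
\item $\langle c_v,\sigma\rangle\le2s/\theta+28k\ln^2(2n)+8\theta n/k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The last assertion follows from \eqref{eq:BGGlocal}, where $\hat\delta_{\loc}=\Theta(\delta_{\loc}^{2/3})$ and $\delta_{\loc}\to0$.

For the upper bound, choose $Q$ with $\loc(Q)=s=tn$. Let
\[
\rho(w,\tilde w)=\sum_{w'}|B(w,w')-B(\tilde w,w')|
\]
be the distance between two rows of $B$. Suppose that $w$ and $\tilde w$ have a common neighbor $v$ in the support graph. Since the columns of $Q$ sum to one,
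\begin{equation}\label{eq:rows}
\rho(w,\tilde w)\le\mathcal L_Q(v,w)+\mathcal L_Q(v,\tilde w)\le2s.
\end{equation}

Suppose first that $s<1/2$. Then any such $w,\tilde w$ have identical rows and, by symmetry, identical columns. So every permutation $\sigma$ in the support of $Q$ satisfies $\mathcal L_\sigma(v,\sigma v)=\mathcal L_Q(v,\sigma v)\le s$ for all $v$. This number is an integer, hence zero, and $\hat\delta_{\loc}=0$. The theorem is also clear for $t>1/8$, because $\hat\delta_{\loc}\le1$. We may thus assume that $1/(2n)\le t\le1/8$.

For each $v$, choose a neighbor $w_v$ in the support graph and set
\[
c_v(v',w')=|A(v,v')-B(w_v,w')|.
\]
Then $\langle c_v,Q\rangle=\mathcal L_Q(v,w_v)\le s$. Let $\sigma$ be given by Lemma~\ref{lem:rounding}, with $k$ and $\theta$ to be chosen. The vertices $w_v$ and $\sigma v$ are joined by a walk of even length at most $k+1$. By \eqref{eq:rows}, $\rho(w_v,\sigma v)\le(k+1)s$. The triangle inequality gives
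\[
\mathcal L_\sigma(v,\sigma v)\le\langle c_v,\sigma\rangle+\rho(w_v,\sigma v),
\]
and therefore
\[
\hat\delta_{\loc}\le\frac{2t}{\theta}+\frac{28k\ln^2(2n)}{n}+\frac{8\theta}{k}+2kt.
\]

Put $\Lambda=\ln(e^2/t)\ge2$. The function $g(u)=u\ln^2(e^2/u)$ is increasing on $(0,1]$, and $1/n\le2t$. Hence $\ln^2(2n)/n\le g(1/n)\le g(2t)\le2t\Lambda^2$, and
\[
\hat\delta_{\loc}\le\frac{2t}{\theta}+58kt\Lambda^2+\frac{8\theta}{k}.
\]
Choose $\theta=t^{1/3}\Lambda^{-2/3}\le1/2$ and $k=\lceil t^{-1/3}\Lambda^{-4/3}\rceil$. Then $t/\theta$ and $\theta/k$ are at most $(t\Lambda)^{2/3}$, while
\[
kt\Lambda^2\le(t\Lambda)^{2/3}\big(1+(t\Lambda^4)^{1/3}\big).
\]
Since $t\Lambda^4$ is bounded on $(0,1]$, the proof is complete.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} determines the constant for the edit distance, and Theorem~\ref{thm:local} determines the exponent for its local version. Several finer questions remain.

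\smallskip
\noindent\emph{The Rate of Convergence.} Our construction needs many scales, and so it approaches the constant $2$ slowly. We have no upper bound on $\gamma_n$ better than $2$.

\begin{question}
Is $\gamma_n<2$ for every $n$? If so, what is the order of $2-\gamma_n$?
\end{question}

\noindent\emph{Other Targets.} The lower bound $2^{1/p}$ in Corollary~\ref{cor:targets} uses only two points of $Z$. Our proof of the matching upper bound needs negative type.

\begin{question}
What is the optimal constant comparing $\GM_p^Z$ with $\GW_p^Z$ when $Z$ is an arbitrary metric space, or when $Z=\R$ and $p>2$?
\end{question}

\noindent\emph{Operator Norms.} We do not know whether the logarithm in Theorem~\ref{thm:local} is needed. For the spectral distance, \cite{BGG} prove a bound with exponent $1/2$ and rule out a linear bound. Our results do not determine the optimal exponent in that case.

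\appendix
\section{Proofs of Technical Results}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:markers}}\label{app:markers}

Call $[N]$ the \emph{core}, and put $T=N^2$. We add the same vertices and edges to $G_0$ and to $H_0$, as follows.
\begin{itemize}
\item For each $y\in\{1,\dots,N-1\}$, add $\lambda$ \emph{markers}, each adjacent to the core vertices $i\ge y$.
\item Add $T+1$ further markers, called \emph{guards}, each adjacent to the whole core.
\item Number all the markers $1,\dots,M$, and put $D=N+M+T$. Attach $mD$ new leaves to marker $m$.
\end{itemize}
We have $M\le3N^2$ and $D\le5N^2$. The number of vertices so far is thus at most $N+M+DM^2\le50N^6$. Add isolated vertices until there are $n$ in total.

For the first assertion, note that $\bar Q$ fixes every vertex outside the core. So only two kinds of pairs contribute to its cost: pairs of core vertices, and pairs consisting of a core vertex and a marker. The former contribute $\mis_{G_0,H_0}(Q)$. Sending $i$ to $j$ changes the adjacency to exactly $\lambda|i-j|$ markers, so the latter contribute $\lambda\,\disp(Q)$.

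This also gives the inequality ``$\le$'' in the second assertion. For the converse, let $\varphi$ be optimal. The identity has at most $\binom N2$ mismatched pairs, so $\varphi$ has fewer than $T$. In particular,
\[
|\deg_G(v)-\deg_H(\varphi v)|<T\qquad\text{for every }v.
\]
In both graphs, marker $m$ has degree in $[mD,mD+N]$, and every vertex that is not a marker has degree at most $N+M$. Any two of these ranges are at distance at least $T$. Hence $\varphi$ fixes every marker.

A core vertex is adjacent to all $T+1$ guards, while a leaf or an isolated vertex is adjacent to at most one. Sending a core vertex outside the core would therefore create at least $T$ mismatched pairs. So $\varphi$ restricts to a permutation $\sigma$ of the core. Counting only the two kinds of pairs considered above gives
\[
\mis_{G,H}(\varphi)\ge\mis_{G_0,H_0}(\sigma)+\lambda\,\disp(\sigma).
\]
This completes the proof.\hfill$\square$

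\subsection{Proof of Lemma~\ref{lem:rounding}}\label{app:rounding}

We use the Moore bound of Alon, Hoory and Linial \cite{AHL}: a graph with average degree $d\ge2$ and girth $2q$ has at least $2\sum_{i=0}^{q-1}(d-1)^i$ vertices. Put
\[
L=4k\ln(2n)+2,\qquad\text{so that}\quad k<L\le7k\ln(2n).
\]

\smallskip
\noindent\emph{Step 1 (Removing Short Cycles).} We modify a matrix $x\in\DS_n$, starting from $x=Q$. An edge $e$ of the support graph is \emph{fractional} if $0<x_e<1$. It becomes \emph{marked}, permanently, as soon as $x_e\ge\theta$.

As long as the fractional edges contain a cycle of length at most $L$, choose such a cycle and add $+\xi$ and $-\xi$ alternately along it. Call $\xi$ admissible if the marked edges of the cycle stay in $[0,1]$ and the unmarked ones stay in $[0,\theta]$. The admissible values form a compact interval with $0$ in its interior. We choose $\xi$ at random from the two endpoints, with $\E\xi=0$. Each move marks an edge or makes an edge integral, and integral edges never change again. The process therefore stops after a bounded number of moves.

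Put $y_e=\theta$ if $e$ is marked, and $y_e=x_e$ otherwise. Define
\[
\psi(y)=2y-y^2/\theta,\qquad W_v=\sum_e c_v(e)\,\psi(y_e).
\]
On $[0,\theta]$, the function $\psi$ is $2$-Lipschitz and satisfies $0\le\psi(y)\le2y$ and $\psi(\theta)=\theta$. Initially $y_e\le Q_e$, so $W_v\le2s$.

Consider one move, conditionally on the past. Let $b\le L$ be the sum of $c_v(e)$ over the unmarked edges of the cycle. The increment $\Delta$ of $W_v$ satisfies
\[
\E\Delta=-\frac b\theta\,\E\xi^2,\qquad|\Delta|\le2b|\xi|.
\]
If $b>0$, then $|\xi|\le\theta$. With $\eta=1/(4L\theta)$, we therefore always have $\eta|\Delta|\le1/2$. Using $e^z\le1+z+z^2$ for $z\le1$, we get
\[
\E e^{\eta\Delta}\le1-\frac{\eta b}{\theta}\,\E\xi^2+4\eta^2b^2\,\E\xi^2\le1.
\]
So $e^{\eta W_v}$ is a supermartingale. By Markov's inequality, the final value of $W_v$ exceeds $2s+\eta^{-1}\ln(2n)$ with probability at most $1/(2n)$. Fix an outcome for which this happens for no $v$. Then, for every $v$,
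\begin{equation}\label{eq:marked}
\sum_{e\text{ marked}}c_v(e)\le\frac{W_v}{\theta}\le\frac{2s}{\theta}+4L\ln(2n)\le\frac{2s}{\theta}+28k\ln^2(2n).
\end{equation}

\smallskip
\noindent\emph{Step 2 (Cutting the Remaining Graph into Segments).} Let $\Gamma$ be the graph formed by the edges that are still fractional. If $\Gamma$ is empty, then $x$ is a permutation consisting of marked edges, and we are done. Otherwise, $\Gamma$ is bipartite, has girth $2q>L$, and has minimum degree at least $2$. Say that it has $m\le2n$ vertices and $m+\mu$ edges.

If $\mu>n/k$, then the average degree of $\Gamma$ exceeds $2+1/k$, and the Moore bound gives $(1+1/k)^{q-1}\le2n$. Since $\ln(1+1/k)\ge1/(2k)$, this would imply $2q\le L$. Hence $\mu\le n/k$, and $\Gamma$ has at most $3n$ edges.

We have $\sum(\deg-2)=2\mu$, so the degrees that are at least $3$ add up to at most $6\mu$. The edges of $\Gamma$ therefore split into two kinds of pieces:
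\begin{itemize}
\item at most $3\mu\le3n/k$ paths, possibly closed, whose inner vertices have degree $2$;
\item at most $m/L\le2n/k$ components that are cycles.
\end{itemize}
Cut each piece into as few \emph{segments} of at most $k$ edges as possible. The number of segments is at most
\[
\frac{3n}{k}+\frac{2n}{k}+\frac{3n}{k}=\frac{8n}{k}.
\]
Each segment is a path, because $k<L$. Its inner vertices have degree $2$ in $\Gamma$, so the values of $x$ along it alternate between some number $a$ and $1-a$.

\smallskip
\noindent\emph{Step 3 (Shortcuts).} Consider a segment that contains an edge of value $a<\theta$. Let $e_1,\dots,e_j$ be its edges of value $a$, in order. All its other edges have value $1-a>1/2$ and are marked. Decrease $e_1,\dots,e_j$ to $0$, and increase the $j-1$ edges between them to $1$. Then add $a$ to the pair formed by the outer endpoints of $e_1$ and $e_j$. These endpoints are joined by a path of odd length $2j-1\le k$, so they lie on opposite sides. All row and column sums are preserved.

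Doing this for every such segment produces a matrix $x'\in\DS_n$. Each pair in its support is joined by a path of at most $k$ edges in the support graph of $Q$. Every unmarked edge of positive value had value less than $\theta$, and so was treated above. The total weight of $x'$ outside the marked edges is thus at most $8\theta n/k$.

By the Birkhoff--von Neumann theorem, some permutation $\sigma$ in the support of $x'$ uses at most $8\theta n/k$ pairs that are not marked edges. The entries of $c_v$ are at most $1$, so the lemma follows from \eqref{eq:marked}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory, and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs and Combinatorics}, 18:53--57, 2002.

\bibitem{AFK} S.~Arora, A.~Frieze, and H.~Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Mathematical Programming}, 92:1--36, 2002.

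\bibitem{BMNN} M.~Bauer, F.~M\'emoli, T.~Needham, and M.~Nishino. The $Z$-Gromov-Wasserstein distance. \emph{Journal of Machine Learning Research}, 26, 2025. arXiv:2408.08233.

\bibitem{BCLSV} C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os, and K.~Vesztergombi. Convergent sequences of dense graphs I: Subgraph frequencies, metric properties and testing. \emph{Advances in Mathematics}, 219:1801--1851, 2008.

\bibitem{BGG} J.~Breitung, T.~Gervens, and M.~Grohe. Graph similarity meets optimal transport. arXiv:2611.05048, 2026.

\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{Journal of the ACM}, 53:324--360, 2006.

\bibitem{GG} T.~Gervens and M.~Grohe. Graph similarity based on matrix norms. In \emph{Proceedings of MFCS}, 2022.

\bibitem{GKNR} O.~Goldreich, M.~Krivelevich, I.~Newman, and E.~Rozenberg. Hierarchy theorems for property testing. Technical report, Electronic Colloquium on Computational Complexity, 2008.

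\bibitem{HO} N.~J.~A.~Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{Proceedings of SODA}, 2014.

\bibitem{JO} B.~J.~Jain and K.~Obermayer. Structure spaces. \emph{Journal of Machine Learning Research}, 10:2667--2714, 2009.

\bibitem{Lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{Memoli} F.~M\'emoli. Gromov-Wasserstein distances and the metric approach to object matching. \emph{Foundations of Computational Mathematics}, 11:417--487, 2011.

\bibitem{MN} F.~M\'emoli and T.~Needham. Comparison results for Gromov-Wasserstein and Gromov-Monge distances. \emph{ESAIM: Control, Optimisation and Calculus of Variations}, 30, 2024.

\bibitem{Pikhurko} O.~Pikhurko. An analytic approach to stability. \emph{Discrete Mathematics}, 310:2951--2964, 2010.

\bibitem{Schoenberg} I.~J.~Schoenberg. Metric spaces and positive definite functions. \emph{Transactions of the American Mathematical Society}, 44:522--536, 1938.

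\bibitem{Vayer} T.~Vayer, L.~Chapel, R.~Flamary, R.~Tavenard, and N.~Courty. Fused Gromov-Wasserstein distance for structured objects. \emph{Algorithms}, 13(9):212, 2020.

\end{thebibliography}

\end{document}
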